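# An infinite hierarchy of localization exponents in weakly disordered flat band lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak onsite disorder $W$ gives the flat band states of a one-dimensional lattice a localization length $\xi\sim W^{-\nu}$. The anomalous exponents reported so far are $0$, $1/2$, $1$ and $4/3$. We prove that there are infinitely many. In a stack of $N$ diamond ladders, with one flat band and only linear band crossings, the $j$th localization length has exponent $\nu_j=2-2/3^j=4/3,\ 16/9,\ 52/27,\dots$ We also obtain the exact amplitudes and the scaling function near the flat band energy. The hierarchy arises because each localized channel acts on the next one as a new set of Fano resonances.

## 1 Introduction

A flat band of a tight binding lattice carries degenerate compact localized states (CLS), which interference isolates from the other sites [1]. Onsite disorder of strength $W$ couples them to dispersive waves of the same energy. In one dimension the localization length $\xi\sim W^{-\nu}$ then departs from the usual laws, $\nu=2$ inside a band and $\nu=2/3$ at its edge.

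Four anomalous values are known. An exponent close to $4/3$ was measured in the diamond ladder [2]. Detangling the CLS into side-coupled Fano defects explained $\nu=1$ inside a dispersive band, $\nu=1/2$ at its edge, and $\nu=0$ in a gap [3]. Leykam, Bodyfelt, Desyatnikov and Flach found these same values in a range of further lattices, and suggested that $4/3$ reflects a general mechanism tied to the density of states [4]. Luck then derived the exponents $1/2$ and $4/3$ and their scaling functions by a weak disorder analysis of $2\times2$ transfer matrices [5]. Other work describes the finite length near a gapped flat band [6,7].

Is this list complete? With several dispersive channels, one channel can change the localization of another, as happens near a band edge of a two-leg ladder [8]. Such effects are hard to compute, because the longest localization length is set by the smallest Lyapunov exponent of a large matrix product.

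Here we show that the list is infinite. For each $N$ we give a periodic lattice with real short-range hopping and independent, identically distributed onsite disorder, in which

$$\xi\sim W^{-(2-2/3^N)}.$$

We determine the leading asymptotics of all $N$ Lyapunov exponents, with a complete proof. The case $N=1$ is the diamond ladder, whose scaling law is due to Luck [5]. To our knowledge the exponents for $N\ge2$ are new.

Section 2 defines and detangles the lattice. Section 3 explains the mechanism and states the theorem, which is proved in Secs. 4 and 5. Section 6 gives examples and Sec. 7 concludes. Two transfer matrix lemmas are proved in the Appendix.

## 2 Stacked diamond ladders and detangling

The unit cell $n$ has layers $j=0,\dots,N$. Each layer $j<N$ has two sites, with amplitudes $u_j,v_j$, and we put $\psi_j^\pm=(u_j\pm v_j)/\sqrt2$. Layer $N$ has one site, with amplitude $\psi_N^+$. For arbitrary hoppings $t_j>0$, the real symmetric Hamiltonian is defined by

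$$\langle\psi,H\psi\rangle=\sum_n\sum_{j=1}^N2t_j\,\psi^-_{j-1}(n)\big[\psi_j^+(n)-\psi^+_j(n-1)\big]+W\sum_x\epsilon_x\psi_x^2,\tag{1}$$

where $x$ runs over all sites. At $W=0$ the $\psi_0^+(n)$ are CLS forming a single flat band at $E=0$. It is crossed linearly by the bands $\pm2t_j\sin(k/2)$. For $N=1$ and $t_1=\sqrt2$, changing the signs of some amplitudes gives the diamond ladder with unit bonds.

The $\epsilon_x$ are independent, with density $\mathcal P$ and variance $\sigma^2$. We assume that $\mathcal P$ is even, compactly supported, of bounded variation, and bounded below near $0$. This includes the uniform law on $[-1/2,1/2]$ used in [2–4].

We detangle as in [3]. Channel $j$ consists of $p_j=\psi^-_{j-1}$ and $q_j=t_j\psi_j^+$. Let $\epsilon_j^\pm=(\epsilon_j^u\pm\epsilon_j^v)/2$ for $j<N$. On the last layer let $\epsilon_N^+$ be the site variable and $\epsilon_N^-=0$. For $j\geq1$ put

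$$\lambda_j=W\epsilon_j^+-E,\qquad \zeta_j=\lambda_j/t_j^2,\qquad V_j=W\epsilon_j^-/t_j.\tag{2}$$

Eliminating the CLS amplitude gives $V_0=0$ and $\lambda_0=WX$, where

$$\frac2X=\frac1{\epsilon_0^u-E/W}+\frac1{\epsilon_0^v-E/W}.\tag{3}$$

The eigenmode equations become

$$\begin{aligned}q_j(n)-q_j(n-1)+\lambda_{j-1}(n)p_j(n)+V_{j-1}(n)q_{j-1}(n)&=0,\\ p_j(n)-p_j(n+1)+\zeta_j(n)q_j(n)+V_j(n)p_{j+1}(n)&=0.\end{aligned}\tag{4}$$

Solving them layer by layer gives independent symplectic transfer matrices $T_n:(q(n-1),p(n))\mapsto(q(n),p(n+1))$. Their nonnegative Lyapunov exponents are $\gamma_1\ge\dots\ge\gamma_N$, and $\xi=1/\gamma_N$.

The *$K$-channel subsystem* keeps $j\le K$ and drops $V_K$. Let $S_j^{(K)}$ be the sum of its $j$ largest exponents, with $S_0^{(K)}=0$. On the cells $1,\dots,M$, with $q(0)=0$ and $p(M+1)=0$, its equations form a symmetric matrix $H^{(K)}$. Gaussian elimination gives

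$$\det H^{(K)}=\pm\langle\omega_K,\Lambda^KT^{(K)}_{[1,M]}\omega_K\rangle,\qquad\omega_K=e_{p_1}\wedge\dots\wedge e_{p_K}.\tag{5}$$

Here $T_I$ is the product over an interval $I$ and $\Lambda^K$ is the exterior power.

Let $G_k$ be the $q_k$ block of $(H^{(k)})^{-1}$. Eliminating the first $k-1$ channels leaves a single chain,

$$q(n)-q(n-1)+(\Sigma p)(n)=F(n),\qquad p(n)-p(n+1)+\zeta_k(n)q(n)=\alpha\delta_{nm},\tag{6}$$

with $\Sigma=\Sigma_{k-1}$. We have added sources $F$ and $\alpha$; for $F=0$ and $\alpha=1$ the solution is $q=G_k(\cdot,m)$. If $\mathcal H_k[\Sigma]$ is the matrix of (6), Schur's formula gives

$$\det H^{(k)}=\det H^{(k-1)}\det\mathcal H_k[\Sigma_{k-1}],\qquad\Sigma_0=\lambda_0,\qquad\Sigma_k=\lambda_k-V_kG_kV_k,\tag{7}$$

with $\det H^{(0)}=1$.

## 3 Disorder

We first describe the mechanism heuristically. The variable $X$ has Cauchy tails, which on average act like an imaginary potential $i\Gamma_0$ with $\Gamma_0\sim W$ [9].

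Suppose that $\Sigma\approx i\Gamma$ in (6). Over $\ell$ cells, $q$ changes by $\Gamma\ell p$ and $p$ changes by $W\sqrt\ell\,q$. The chain therefore localizes when $\Gamma W\ell^{3/2}\sim1$, which for $\Gamma\sim W$ is Luck's argument for $4/3$ [5].

The local Green function of this chain has size $g\sim q/p\sim1/(W\sqrt\ell)$, which diverges as $W\to0$. By (7), the next channel sees resonances of strength $\Gamma'\sim W^2g$. Its exponent is thus $\nu'=(\nu+4)/3$. Starting from $\nu_0=0$ for the CLS, we obtain the scales

$$\nu_j=2-2\cdot3^{-j},\qquad\ell_j=W^{-\nu_j},\qquad g_j=W^{-3^{-j}},\qquad W^2g_j^2\ell_j=1.\tag{8}$$

To state the exact result, let

$$\Phi(\mathcal E)=-\mathrm{Re}\,\frac{\mathrm{Ai}'(i\mathcal E)}{\mathrm{Ai}(i\mathcal E)},\qquad a=\Phi(0)=0.7290\ldots$$

Let $D_j$ be the variance of $\zeta_j$. It equals $\sigma^2W^2/(2t_j^4)$ for $j<N$ and $\sigma^2W^2/t_N^4$ for $j=N$. Define recursively

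$$\Gamma_0=2\pi W\int\epsilon^2\mathcal P(\epsilon)^2d\epsilon,\qquad\beta_j=\Big(\frac{D_j}{2\Gamma_{j-1}}\Big)^{1/3},\qquad\Gamma_j=\frac{a^2t_j^2D_j}{\beta_j}.\tag{9}$$

Then $\beta_j$, $\Gamma_j$ and $\Gamma_{j-1}\beta_j$ are positive constants times $1/g_j$, $W^2g_j$ and $W^{\nu_j}$, respectively.

**Theorem.** *Fix $N$, the $t_j$, $\mathcal P$ and $C_0>0$. There is $c>0$ such that, as $W\to0$, uniformly for $|E|\le C_0W^{2-3^{-N}}$,*

$$\gamma_j=\Gamma_{j-1}\beta_j\big[\Phi(\mathcal E_j)+O(W^c)\big],\qquad\mathcal E_j=\frac{E}{t_j^2\Gamma_{j-1}\beta_j^2},\qquad1\le j\le N.\tag{10}$$

*In particular, at the flat band energy $\gamma_j$ is asymptotic to an explicit positive constant times $W^{2-2/3^j}$.*

In this window $\mathcal E_N$ is bounded, while $\mathcal E_j=O(W^c)$ for $j<N$.

Cauchy averaging gives only the sum of all the exponents of a subsystem. We must therefore also show that adding channels hardly changes the exponents already present.

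**Proposition A.** $S_k^{(k)}-S_{k-1}^{(k-1)}=\Gamma_{k-1}\beta_k[\Phi(\mathcal E_k)+O(W^c)]$ *for* $1\le k\le N$.

**Proposition B.** $S_k^{(K)}=S_k^{(k)}+O(W^c/\ell_{k+1})$ *for* $1\le k<K\le N$.

Since $\gamma_j=S_j^{(N)}-S_{j-1}^{(N)}$, these imply the theorem.

**Conventions.** Constants $C,c>0$ may change from line to line. A quantity is *negligible* if it is smaller than every power of $W$. Following [10], $Z\prec Y$ means that, for every $\eta>0$, $|Z|\le W^{-\eta}Y$ outside an event of negligible probability. All samples have at most $W^{-2}$ cells, so such bounds hold simultaneously for all cells and intervals. We write $F(I)=\sum_{n\in I}F(n)$, and similarly for double sums of a kernel over $I\times J$.

We use two standard inequalities [11].

- *Rosenthal.* A sum of independent centred Hilbert space vectors $Z_n$ with $|Z_n|\le A$ is $\prec(\sum\mathbb E|Z_n|^2)^{1/2}+A$.
- *Bonami.* A quadratic polynomial in independent signs or Gaussians has $L^p$ norm at most $C_p$ times its $L^2$ norm.

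## 4 The absorbing lattice

### 4.1 A Cauchy component of the disorder

Put $\delta=E/W=O(W^{2/3})$. The density of $1/(\epsilon-\delta)$ is $k_\delta(y)=y^{-2}\mathcal P(\delta+1/y)$, so $1/X$ has density $\varphi_\delta(t)=2(k_\delta*k_\delta)(2t)$.

The function $k_\delta$ has bounded variation, is at most $C/(1+y^2)$, and is at least $c/y^2$ for large $|y|$. Hence $\varphi_\delta$ is Lipschitz and comparable to $1/(1+t^2)$. Since $\|k_\delta-k_0\|_1\le C|\delta|$, the difference $\varphi_\delta-\varphi_0$ is $O(|\delta|)$ in $L^1$ and $L^\infty$. Also, $\varphi_0$ is even and $\pi W\varphi_0(0)=\Gamma_0$.

Take $R=W^{-4/5}$, $R'=W^{-5/4}$ and $\kappa=C_1/R$, with $C_1$ large. Considering $|t|\le1/R$ and $|t|>1/R$ separately gives

$$\varphi_\delta(t)\ge\frac{(1-\kappa)\varphi_\delta(0)}{1+R^2t^2}.$$

The density $\varphi_\delta(1/x)/x^2$ of $X$ therefore contains a Cauchy density of width $R$ with weight $\pi(1-\kappa)\varphi_\delta(0)/R$. The remainder is at most $C(\kappa x^{-2}+|x|^{-3}+R^2x^{-4})$, so its mass beyond $|x|=R'$ is $O(W^{41/20})$.

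Move that mass to the uniform law on $[-1,1]$. The old and new samples can be coupled to coincide on $W^{-2}$ cells with probability $1-o(1)$. By Lemma 2 of the Appendix, every $S_j^{(K)}$ changes by $\prec W^2$. This is within the errors of both propositions, so we use the new law from now on.

Each $X(n)$ is now either a Cauchy variable or bounded by $R'$. Let $\mathcal F$ record which cells are of the first kind, together with all variables except the Cauchy values. A hat will mean that every Cauchy value is replaced by $iR$. This defines the *absorbing lattice*, in which

$$|\hat X|\le R',\qquad\mathbb E|\hat X|^2\le CR',\qquad W\,\mathbb E\hat X=i\Gamma_0(1+O(W^c)).$$

The last estimate uses $\mathrm{Re}\,\mathbb E\hat X=\int_{1/R'}^\infty[\varphi_\delta(t)-\varphi_\delta(-t)]\,dt/t=O(|\delta|\ln R')$.

Lloyd's averaging [9] now gives, for real $\mathcal F$-measurable $f$,

$$\mathbb E\big[\ln|\det H^{(k)}|\,\big|\,\mathcal F\big]=\ln|\det\hat H^{(k)}|,\tag{11}$$

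$$\mathbb P\big(|\langle f,G_kf\rangle|>t\,\big|\,\mathcal F\big)\le C|\langle f,\hat G_kf\rangle|/t.\tag{12}$$

To see this, suppose some $X(n)$ lie in the upper half plane. A null vector must vanish at the corresponding $p_1(n)$. It then remains a null vector for real values of these variables, which has probability zero. So the determinant is affine in each Cauchy variable and has no zero in the upper half plane. There $e^{-is\langle f,G_kf\rangle}$, for $s>0$, is analytic and bounded by one. Poisson's formula, applied one variable at a time, gives (11). It also shows that $\langle f,G_kf\rangle$ is conditionally Cauchy with complex parameter $\langle f,\hat G_kf\rangle$, which gives (12).

### 4.2 One chain with uniform loss

Fix $k$ and write $\ell,g,\beta,\zeta,\mathcal E$ for the quantities of index $k$. Write $\Gamma=\Gamma_{k-1}\asymp g/\ell$. The $\zeta(n)$ are $O(W)$, with mean $O(1/(g\ell))$. We first study (6) with $\Sigma=i\Gamma$.

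Let $\theta=W^\eta$ with $\eta$ small, and $b=\lceil\theta^2\ell\rceil$. Divide $[1,M]$ into blocks with lengths between $b$ and $2b$, or use one block if $M<b$. Halving a block $B$ repeatedly, as evenly as possible, gives a tree of intervals $J$ ending in single cells. Define the dual norms

$$|F|_B^2=\sum_J|F(J)|^2,\qquad\|f\|_B^2=\min\Big\{\sum_J|f_J|^2:\ f=\sum_Jf_J1_J\text{ on }B\Big\}.$$

Without a subscript, the squares are summed over all blocks. Then

$$\sup_B|f|\prec\|f\|_B,\qquad|Ff|_B\prec|F|_B\|f\|_B,\qquad\Big\|\sum_{m\in B,\ m<n}F(m)\Big\|_B\prec|F|_B,\tag{13}$$

and likewise with $m\le n$.

The first bound holds because each cell lies in $O(\ln b)$ tree intervals. These intervals are nested or disjoint, so $\|fh\|_B\prec\|f\|_B\|h\|_B$, and the second bound follows by duality. For the third, the cells before $n$ are the union of the left siblings of the tree intervals containing $n$.

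**Lemma 3.** *For $\Sigma=i\Gamma$, uniformly in the sources,*

$$\|p\|+\|q\|/g\prec\theta^{-4}(|\alpha|+|F|/g).$$

*Proof.* The idea, as in Norris-type lemmas [12], is that noise converts a large $q$ into a large $p$, which is then absorbed.

Let $q_B,p_B$ be the values entering a block $B$, and let $\alpha_B=|\alpha|1_{m\in B}$. We have $|\zeta|_B\prec\theta/g$ and $|\Gamma|_B\prec g\theta^2$. Put $\Xi(n)=\sum_{n'\in B,\,n'<n}\zeta(n')$. Summing (6) and using (13) gives

$$\|q-q_B\|_B\prec|F|_B+g\theta^2\|p\|_B,\qquad\|p-p_B-q_B\Xi\|_B\prec\alpha_B+\frac\theta g\|q-q_B\|_B.$$

Let $[f]_B$ be the root mean square of $f$ on a block of length at least $b$. Cut $B$ into $\lceil\ln^2W\rceil$ pieces. By the invariance principle, each piece independently has probability at least $c$ that the empirical variance of $\Xi$ on it exceeds $cW^2$ times its length. Hence $\theta/g\prec\min_{z\in\mathbb C}[z+\Xi]_B$. It follows that

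$$\|q\|_B\prec\frac g\theta([p]_B+\alpha_B)+|F|_B+g\theta^2\|p\|_B,\qquad\|p\|_B\prec[p]_B+\alpha_B+\frac\theta g\|q\|_B.$$

Substitute the first bound into the second and absorb the term $\theta^3\|p\|_B$. This gives

$$\|p\|_B+\|q\|_B/g\prec\theta^{-1}\big([p]_B+\alpha_B+|F|_B/g\big).\tag{14}$$

Now put $\mathcal N=\|p\|+\|q\|/g$ and $\mathcal S=|\alpha|+|F|/g$. The imaginary part of the quadratic form of (6) is

$$\Gamma\sum_n|p(n)|^2=\mathrm{Im}\Big(\sum_nF(n)\bar p(n)+\alpha\bar q(m)\Big).$$

Thus $\theta^2\sum_B[p]_B^2\prec\mathcal N\mathcal S$. With (14) this gives $\mathcal N^2\prec\theta^{-4}\mathcal N\mathcal S+\theta^{-2}\mathcal S^2$, as required.

If $M<b$, sum instead from $q(0)=0$ and $p(M+1)=0$. Then $\|q\|\prec|F|+g\theta^2\|p\|$ and $\|p\|\prec|\alpha|+\theta\|q\|/g$, which suffices. ∎

Let $G^\circ_k$ be the Green function for $\Sigma=i\Gamma$. Its diagonal is $G_k^\circ(n,n)=1/(y_n^L+y_n^R+\zeta(n))$. The variables $y^L$ and $y^R$ are obtained by iterating

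$$y\mapsto\frac{y+\zeta}{1-i\Gamma(y+\zeta)}\tag{15}$$

from the left end, starting at $\infty$, and from the right end, starting at $0$.

**Lemma 4.** *Let $n_*=\lceil\theta^{-5}\ell\rceil$. After at least $n_*$ steps of (15), and outside a negligible event,*

$$\theta^5\le g\,\mathrm{Im}\,y\le g|y|\le\theta^{-5},$$

*and $y$ is determined up to a negligible error by the last $n_*$ values of $\zeta$. Set $y=i/g$ on the exceptional event. If $y'$ is an independent copy and $\zeta$ is independent of $y$, then*

$$\mathrm{Re}\,\mathbb E\Big[\frac\zeta y-\frac{\zeta^2}{2y^2}\Big]=\Gamma\beta[\Phi(\mathcal E)+O(W^c)].\tag{16}$$

*For $k<N$ we also have*

$$\mathbb E\frac1{y+y'}=-\frac{ia^2}\beta(1+O(W^c)).\tag{17}$$

*The exponent $c$ does not depend on $\eta$, for small $\eta$.*

*Proof.* Write $y=p(n)/q(n)$ for a solution of (6) without sources. The flux $\mathcal J_n=\mathrm{Im}(\bar q(n)p(n))=|q(n)|^2\,\mathrm{Im}\,y\ge0$ increases by $\Gamma|p(n)|^2$ at step $n$. So (14) gives

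$$2\mathcal J_n\le g|p(n)|^2+|q(n)|^2/g\prec\theta^{-4}(\mathcal J_n-\mathcal J_{n-b}).$$

This proves the bounds on $y$ after one block. It also gives $\mathcal J_n\ge(1+\theta^5)\mathcal J_{n-b}$.

For two initial conditions, $|y-\tilde y|^2/(\mathrm{Im}\,y\,\mathrm{Im}\,\tilde y)$ equals the squared modulus of the constant Wronskian divided by $\mathcal J\tilde{\mathcal J}$. It is at most $\theta^{-C}$ after one block and negligible after $n_*$ steps. In particular, one more step changes the law of $y$ only negligibly.

We find this law by the Fourier method of Halperin [13]. Put $z=y/\beta$, $\tau=\Gamma\beta$ and $f(s)=\mathbb Ee^{isz}$. The variable $\zeta/\beta$ is $O(\ell^{-1/2})$, with mean $-\tau\mathcal E$ and variance $2\tau$. One step sends

$$z\mapsto z+\zeta/\beta+i\tau z^2+O(\ell^{-3/2}\theta^{-C}).$$

Expand the change of $f$ and divide by $\tau s$. For $0<s\le\theta^{-6}$ this yields

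$$f''-(s+i\mathcal E)f=O(\ell^{-1/2}\theta^{-C}).$$

Moreover $f(0)=1$ and $|f(s)|\le e^{-cs\theta^5}$.

Let $h=f-\mathrm{Ai}(s+i\mathcal E)/\mathrm{Ai}(i\mathcal E)$. It vanishes at $0$ and is negligible at $\theta^{-6}$. Since $\mathrm{Re}(s+i\mathcal E)\ge0$, we have $|h|''\ge-C\ell^{-1/2}\theta^{-C}$ in the sense of distributions. The maximum principle gives $h=O(\ell^{-1/2}\theta^{-C})$.

Finally,

$$\mathbb Ez^{-1}=-i\int_0^\infty f,\qquad\mathbb Ez^{-2}=-\int_0^\infty sf,\qquad\mathbb E(z+z')^{-1}=-i\int_0^\infty f^2.$$

Up to $O(W^c\tau)$, the left side of (16) is therefore $\tau\,\mathrm{Re}\int_0^\infty(s+i\mathcal E)f$. By Airy's equation this is $\tau[\Phi(\mathcal E)+O(W^c)]$. For $k<N$ we have $\mathcal E=O(W^c)$, and (17) follows from $\int_0^\infty\mathrm{Ai}^2=\mathrm{Ai}'(0)^2$. ∎

### 4.3 Passing the loss to the next channel

**Lemma 5.** *For every $k\le N$,*

$$\hat G_k(n,m)\prec g_k,\qquad\sum_n|\hat G_k(n,m)|^2\prec g_k^2\ell_k,\qquad\hat G_k(n,m)-G_k^\circ(n,m)\prec W^cg_k.$$

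*The same holds if $\mathcal H_k[\hat\Sigma_{k-1}]$ is restricted to a shorter interval $[1,M']$.*

*Proof.* Let $\Delta=\hat\Sigma_{k-1}-i\Gamma$. It is enough to prove that, uniformly in $f$,

$$|\Delta f|\prec W^cg\|f\|,\tag{18}$$

with $c$ independent of $\eta$. Indeed, treating $-\Delta p$ as the source $F$ in Lemma 3 then gives $\|p\|+\|q\|/g\prec\theta^{-4}$. As $\eta$ is arbitrary, the first two claims follow from (13). Applying Lemma 3 to the difference of the two solutions gives the third. We prove (18) by induction on $k$, and the proof applies equally to $[1,M']$.

For $k=1$, $\Delta$ is multiplication by $d=W\hat X-i\Gamma_0$. Rosenthal's inequality in the norm $|\cdot|_B$ gives

$$|d|_B\prec W\big(W^cb+\sqrt{R'b}+R'\big)\prec W^cg_1,$$

because $b\le W^{-4/3}$ and $R'=W^{-5/4}$. Now use (13).

For $k\ge2$, write $V=V_{k-1}$. Exchanging the two sites of layer $k-1$ in one cell flips $V(n)$ and leaves $\hat G_{k-1}$ unchanged. The signs of $V$ are thus independent fair signs, even given $|V|$ and $\hat G_{k-1}$. Bonami's inequality bounds the off-diagonal part of $\Delta$ by

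$$|\Delta^{\rm off}(I,J)|^2\prec W^4\sum_{n\in I,\,m\in J}|\hat G_{k-1}(n,m)|^2.$$

Summed over all pairs of tree intervals, this is $\prec W^4Mg_{k-1}^2\ell_{k-1}=W^2M\le1$. By Cauchy–Schwarz, $|\Delta^{\rm off}f|\prec\|f\|$.

The diagonal part is

$$d(n)=\lambda_{k-1}(n)-V(n)^2\hat G_{k-1}(n,n)-i\Gamma.$$

Apply Lemma 4 to channel $k-1$. Beyond $n_*$ cells from the ends, we may replace $\hat G_{k-1}(n,n)$ by $1/(y_n^L+y_n^R)$, with an error $\prec W^c\Gamma$ in $d(n)$. These two Riccati variables are independent of each other and of $V(n)$. Since $\mathbb EV^2=t_{k-1}^2D_{k-1}$, Eqs. (9) and (17) give

$$\mathbb E\big[-V(n)^2/(y_n^L+y_n^R)\big]=i\Gamma(1+O(W^c)).$$

The mean of $\lambda_{k-1}$ is $-E=O(W^c\Gamma)$.

The terms containing $V^2$ are $\prec\Gamma$, including those near the ends. Up to negligible errors they are independent beyond distance $O(n_*)$, and $n_*$ exceeds $\ell_{k-1}$ by an arbitrarily small power of $W$. Summing them in alternate groups of that length gives

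$$d(J)\prec W^c\Gamma|J|+\Gamma\sqrt{\ell_{k-1}|J|}+W\sqrt{|J|}.$$

As $\Gamma^2\ell_{k-1}\asymp W^2$, we obtain $|d|_B\prec W^cg+1$. With (13) this proves (18). ∎

### 4.4 Proof of Proposition A

Take $M=\lfloor W^{-2}\rfloor$. By (5), (7), (11) and Lemma 1 of the Appendix,

$$M\big(S_k^{(k)}-S_{k-1}^{(k-1)}\big)=\mathbb E\ln|\det\mathcal H_k[\hat\Sigma_{k-1}]|+O(|\ln W|).$$

By (11) and Lemma 1, this logarithm has a polynomially bounded second moment. Negligible events can therefore be discarded.

At $\zeta=0$ the equations (6) are triangular, and the determinant is $\pm1$. Switch on $\zeta(1),\zeta(2),\dots$ in order. Step $n$ multiplies the determinant by $1+\zeta(n)\rho_n$, where $\rho_n$ is the $(n,n)$ Green function element before that step. It is independent of $\zeta(n)$.

For a source at $n$, the amplitude $p$ then vanishes beyond $n$. So $\rho_n=G/(1-\zeta(n)G)$, where $G$ is the $(n,n)$ element for the restriction to $[1,n]$. Lemma 5 gives $\rho_n\prec g$ and $\rho_n-1/y_n^L\prec W^cg$.

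Expand $\ln|1+\zeta(n)\rho_n|$ to second order, with remainder $\prec\ell^{-3/2}$. For $n>n_*$ its mean is given by (16). The first $n_*$ means total $\prec\theta^{-5}$, which is a power of $W$ smaller than $M/\ell\asymp g^2$. Dividing by $M$ proves the proposition. ∎

## 5 Separation of the channels

We now prove Proposition B by induction on $k$, working with the real lattice. Proposition A and the induction hypothesis show that the smallest nonnegative exponent $\gamma$ of the $k$-channel subsystem satisfies $\gamma\asymp1/\ell_k$. For $k=1$, Proposition A alone shows this.

Fix a small $\eta$ and put

$$r=\lceil W^{-\eta}\ell_k\rceil,\qquad L=\lfloor W^{-\eta}\ell_{k+1}\rfloor.$$

All estimates below are uniform in the sample length $M\le L$.

### 5.1 Decay of the Green function

Let $Y(I)=\ln\|\Lambda^kT_I^{(k)}\|-\ln\|\Lambda^{k-1}T_I^{(k)}\|$. This is the logarithm of the $k$th singular value, so $Y\ge0$. By Lemma 1, $\mathbb EY(I)=\gamma|I|+O(|\ln W|)$.

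Markov's inequality and Lemma 2 give $Y(I)\prec W^{-\eta/2}$ on intervals of length at most $2W^{-\eta/2}\ell_k$. An interval of length at least $r$ splits into $m\ge cW^{-\eta/2}$ independent pieces of about that length. Additivity (Lemma 1) and Rosenthal's inequality give

$$Y(I)-\gamma|I|\prec m+\sqrt m\,W^{-\eta/2}.$$

Since $\gamma|I|\asymp mW^{-\eta/2}$, we have $Y(I)\ge\gamma|I|/2$ outside a negligible event.

Let $\iota$ denote contraction with the coordinate $q_k$. For $n<m$, Cramer's rule in the $k$-channel subsystem reads

$$G_k(n,m)=\pm\frac{\big\langle\omega_k,\Lambda^kT_{(m,M]}\big(e_{p_k}\wedge\Lambda^{k-1}T_{(n,m]}\,\iota\,\Lambda^kT_{[1,n]}\omega_k\big)\big\rangle}{\langle\omega_k,\Lambda^kT_{[1,M]}\omega_k\rangle}.$$

Bound the numerator by the product of the three norms, and apply Lemma 1 to the denominator. Then $\ln|G_k(n,m)|\le-Y((n,m])$ up to an error $\prec1$. Outside a negligible event,

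$$|G_k(n,m)|\le e^{-\gamma|n-m|/3}\qquad\text{for }|n-m|\ge r.\tag{19}$$

### 5.2 Strength of the resonances

Let $\Pi=V_kG_kV_k$. Divide $[1,M]$ into blocks with lengths between $r$ and $2r$, or use one block if $M<r$. Form the real symmetric matrix $\mathbf M=(\Pi(I,J))$, indexed by all their tree intervals. We claim that its Hilbert–Schmidt norm satisfies

$$\|\mathbf M\|_{\rm HS}\le W^{-\eta}\Gamma_kL\qquad\text{with probability }1-o(1).\tag{20}$$

This is a weak-$L^1$ estimate of the kind used in [14].

Lemma 5 and Bonami's inequality give $\hat\Pi(I,J)\prec\Gamma_k\sqrt{|I||J|}$. Hence $|\mathrm{Tr}\,\hat{\mathbf M}|+\|\hat{\mathbf M}\|_{\rm HS}\prec\Gamma_kL$.

Let $Z$ be an independent standard Gaussian vector. The second moment of $Z^T\mathbf MZ$ is at least $2\|\mathbf M\|_{\rm HS}^2$. By the Bonami and Paley–Zygmund inequalities, $|Z^T\mathbf MZ|\ge c\|\mathbf M\|_{\rm HS}$ with probability at least $c$. Apply (12) with $f=V_k\sum_IZ_I1_I$ and average over $Z$. The result is

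$$\mathbb P(\|\mathbf M\|_{\rm HS}>t\mid\mathcal F)\le C\big(|\mathrm{Tr}\,\hat{\mathbf M}|+\|\hat{\mathbf M}\|_{\rm HS}\big)/t,$$

which proves (20).

### 5.3 Feedback from the added channels

Compare the matrix elements

$$P=\langle\omega_k,\Lambda^kT^{(K)}_{[1,M]}\omega_k\rangle,\qquad P_0=\langle\omega_k,\Lambda^kT^{(k)}_{[1,M]}\omega_k\rangle.$$

As in (5), $P$ is, up to sign, the determinant of (4) with mixed boundary conditions. Channels $j\le k$ keep their old conditions, while channels $j>k$ have the initial conditions $q_j(0)=p_j(1)=0$.

Let $\mathcal V=\mathrm{diag}(W\epsilon_x-E)$ be the potential on the sites of layers $k+1,\dots,K$. Here layer $K$ counts as one site, with variable $\epsilon_K^+$. If $\mathcal V=0$, the added $p_j$ vanish identically and $P=P_0$. Therefore

$$P/P_0=\det(1+\mathcal VA),$$

where $A(x,y)$ is the response at $x$ to a unit source at $y$, computed at $\mathcal V=0$. The matrix $A$ is independent of $\mathcal V$.

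We can compute $A$ by summing from the left. A unit source in the second equation of channel $k+1$, in cell $m$, produces

$$p_{k+1}(n)=-1_{n>m},\qquad q_{k+1}(n)=\Sigma_k\big([1,n],(m,M]\big).$$

All other contributions to $A$ are bounded by a constant and vanish unless $n\ge m$.

Multiplying $A$ by $e^{-(n-m)/r}$ is a diagonal similarity, so it preserves all principal minors. Let $\chi(n)$ be the largest modulus of the resulting entries in the rows belonging to cell $n$. The term $\lambda_k$ in $\Sigma_k$ contributes $\prec W\sqrt L+|E|L\prec1$.

Since $\gamma r\asymp W^{-\eta}$, Eq. (19) shows that the parts of $\Pi$ joining nonadjacent blocks contribute negligibly, even with this weight. For equal or adjacent blocks, let $\mu(B,B')$ be the maximum of $|\Pi(I,J)|$ over intervals $I\subset B$ and $J\subset B'$. Such a pair contributes only if $B$ meets $[1,n]$ and $B'$ meets $(m,M]$. In that case $e^{-(n-m)/r}\le Ce^{-\mathrm{dist}(n,B)/r}$. Thus

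$$\chi(n)\prec1+\sum_{B,B'}e^{-\mathrm{dist}(n,B)/r}\mu(B,B').$$

Every interval in a block is a union of $O(\ln r)$ tree intervals, so $\sum\mu^2\prec\|\mathbf M\|_{\rm HS}^2$. Hence $\sum_n\chi(n)^2\prec L+r\|\mathbf M\|_{\rm HS}^2$. Use (20), (8) and $\Gamma_k\ell_{k+1}\asymp g_{k+1}$. With probability $1-o(1)$,

$$U^2:=W^2\sum_n\chi(n)^2\le CW^{-6\eta}\big(g_{k+1}^{-2}+\ell_k/\ell_{k+1}\big).$$

By Cauchy–Schwarz, $U':=|E|\sum_n\chi(n)\le CW^{-\eta/2}U$. Both $U$ and $U'$ tend to zero if $\eta$ is small.

Now expand $\det(1+\mathcal VA)$ in principal minors. By Hadamard's inequality, a minor of order $s$ is at most $s^{s/2}$ times the product of $\chi$ over its rows. Distinct products of the centred variables $\epsilon_x$ are orthogonal. Group the terms according to the number $i$ of factors $W\epsilon_x$ and the number $j$ of factors $E$. The $L^2$ norm over $\mathcal V$ then obeys

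$$\|P/P_0-1\|_2\le\sum_{(i,j)\ne(0,0)}(i+j)^{(i+j)/2}\,\frac{(CU)^i}{\sqrt{i!}}\,\frac{(CU')^j}{j!}=O(U+U'),$$

where we used $(i+j)^{i+j}\le(2e)^{i+j}\,i!\,j!$. So $P/P_0\to1$ in probability.

By Lemma 1(a), it follows that

$$\Big|\ln\|\Lambda^kT^{(K)}_{[1,M]}\|-\ln\|\Lambda^kT^{(k)}_{[1,M]}\|\Big|\le W^{-\eta/4}$$

with probability $1-o(1)$, uniformly in $M\le L$. For bounded $M$ this is immediate. Lemma 2 now gives

$$S_k^{(K)}-S_k^{(k)}\prec W^{-\eta/4}/L\asymp W^{3\eta/4}/\ell_{k+1}.$$

This proves Proposition B and completes the proof of the theorem. ∎

## 6 Examples

Take $E=0$ and uniform disorder on $[-W/2,W/2]$. Then $\sigma^2=1/12$ and $\Gamma_0=\pi W/6$.

### 6.1 Diamond ladder

For $N=1$ and $t_1=\sqrt2$, Eq. (10) gives

$$\xi^{-1}\simeq a\,(\pi^2/3456)^{1/3}\,W^{4/3}\approx0.103\,W^{4/3}.$$

The window of the theorem is $|E|\lesssim W^{5/3}$, which is Luck's first scaling regime [5].

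### 6.2 Stacks with equal hopping

For $t_j=1$ the recursion (9) has a closed solution. With $D=W^2/24$,

$$\gamma_j\simeq c_j\,a^3D\left(\frac{\Gamma_0}{\sqrt2\,a^3D}\right)^{2/3^j},$$

where $c_j=1$ for $j<N$ and $c_N=2^{1/3}$. The first two cases beyond the diamond ladder are as follows.

| $N$ | Sites per cell | $\gamma_1$ | $\gamma_2$ | $\gamma_3$ |
|---|---|---|---|---|
| 2 | 5 | $0.130\,W^{4/3}$ | $0.0408\,W^{16/9}$ | – |
| 3 | 7 | $0.130\,W^{4/3}$ | $0.0324\,W^{16/9}$ | $0.0257\,W^{52/27}$ |

In the five-site lattice, the second channel shares no site with the CLS, and the disorder on its own sites is bounded. It nevertheless localizes on the scale $W^{-16/9}$ rather than $W^{-2}$.

## 7 Conclusions

One flat band and ordinary onsite disorder can produce infinitely many different localization exponents, $\nu=2-2/3^N$, which accumulate at the conventional value $2$. They need no higher-order band touching, and they do not depend on the hoppings $t_j$ or on the shape of the disorder within our class. The amplitudes follow from the recursion (9), and the energy dependence is given by a single Airy scaling function.

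The proof also makes precise, for these lattices, the role of the density of states anticipated in [4]. The Green function of channel $j$ is enhanced by $W^{-3^{-j}}$, and this enhancement sets the effective Cauchy disorder of channel $j+1$.

The theorem is asymptotic at fixed $N$. Successive lengths differ by the factor $W^{-4/3^{j+1}}$, so resolving high members of the hierarchy requires very weak disorder. We have not classified the exponents of arbitrary flat band lattices, and we leave open which other values can occur.

## Appendix: Localization lengths from finite samples

Write $\mathcal L_j(I)=\ln\|\Lambda^jT_I\|$ for any $K$-channel subsystem, with $j\le K$. The results below hold for both laws of $X$ in Sec. 4.1, since each has density at most $C/(1+x^2)$.

Call a random variable an *error* if its modulus exceeds $C|\ln W|+t$ with probability at most $Ce^{-ct}$, uniformly in the intervals involved. Errors are $\prec1$. For bounded $|I|$, $\mathcal L_j(I)$ is itself an error. A decomposable $j$-vector is *isotropic* if the symplectic form vanishes on its plane, as it does for $\omega_j$.

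**Lemma 1.** *There is a constant $m_0$ such that the following hold.*

*(a) If $\omega,\omega'$ are isotropic unit $j$-vectors and $|I|\ge m_0$, then $\ln|\langle\omega',\Lambda^jT_I\omega\rangle|-\mathcal L_j(I)$ is an error.*

*(b) For adjacent intervals, $\mathcal L_j(I\cup J)-\mathcal L_j(I)-\mathcal L_j(J)$ is an error.*

*(c) $\mathbb E\mathcal L_j(I)=|I|S_j+O(|\ln W|)$ and $\mathbb E\mathcal L_j(I)^2\le C|I|^2$.*

*Proof.* Each $T_n$ is a product of factors $1+WzQ$, one for each of its $2K$ independent site variables $z$. These variables include the energy shift, and $z=X$ on layer $0$. The rank-one generators $Q$ correspond to the squares of the linear forms

$$p_1,\qquad q_i/t_i\pm p_{i+1}\quad(i<K),\qquad q_K.$$

These forms are a basis. The graph that joins two of them when their Poisson bracket is nonzero is connected. Use the identities

$$\{f^2,h^2\}=4\{f,h\}fh,\qquad\{f^2,hh'\}=2f\big(\{f,h\}h'+\{f,h'\}h\big).$$

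Induction on the graph distance shows that the squares generate all quadratic forms, that is, the full symplectic Lie algebra.

This algebra acts irreducibly on the span of the isotropic $j$-vectors. By the symplectic polar decomposition, $\Lambda^jT$ attains its norm on such vectors, and its top left singular vector is also isotropic [15].

Let $d$ be the dimension of this span, and put $m_0=2d$. Condition on the product $T_{\rm mid}$ obtained by omitting the first and last $d$ cells of $I$. The matrix element in (a) is affine in each remaining variable. Its coefficients include

$$W^{|w|+|w'|}\langle\omega',w'\Lambda^jT_{\rm mid}\,w\,\omega\rangle$$

for all words $w,w'$ of length at most $d$ in the generators. By irreducibility and compactness, the largest coefficient is at least $cW^{2d}\|\Lambda^jT_{\rm mid}\|$.

Consider a polynomial that is affine in each of boundedly many independent variables, all with densities at most $C/(1+x^2)$. Its modulus is below $t$ times its largest coefficient with probability at most $Ct^c$. This follows by induction on the number of variables, writing the polynomial as $P_1+zP_2$ and separating the cases of small and large $|P_2|$. The omitted cells change $\mathcal L_j$ only by an error, so (a) follows.

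In (b) the upper bound is submultiplicativity, and the case $|J|<m_0$ is immediate. Otherwise split off the first $m_0$ cells $J_0$ of $J$. Then

$$\mathcal L_j(I\cup J)\ge\mathcal L_j(I)+\mathcal L_j(J\setminus J_0)+\ln|\langle\omega',\Lambda^jT_{J_0}\omega\rangle|,$$

where $\omega,\omega'$ are top singular vectors of the two outer products. They are independent of $J_0$, so (a) applies.

Finally, $\mathbb E\mathcal L_j$ is subadditive, and by (b) it is superadditive up to $C|\ln W|$. This gives the first part of (c). The second follows by summing over single cells. ∎

**Lemma 2.** *Let $Y(I)$ be a fixed linear combination of the $\mathcal L_j(I)$, possibly for several subsystems or for two laws of $X$ coupled cell by cell. Let $Y_\infty$ be the corresponding combination of the $S_j$. Suppose that $L\le W^{-2}$, $A\ge1$, and*

$$\mathbb P(|Y(I)|>A)\le1/10\qquad\text{whenever }|I|\le L.$$

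*Then $Y(I)\prec A$ for these intervals, and $Y_\infty\prec A/L$.*

*Proof.* Put $A'=W^{-\eta}A$. Outside a negligible event, all single-cell values and all additivity errors within $[1,L]$ are at most $A'$.

Let $n_1$ be the first $n$ with $|Y([1,n])|>3A'$. If $n_1\le L$ and $|Y((n_1,L])|\le A$, then $|Y([1,L])|>A$. The cells after $n_1$ are independent of the earlier ones, so $\mathbb P(n_1\le L)\le1/9+o(1)\le1/8$.

Restart the construction after $n_1$. The number of restarts before $L$ has a geometric tail, so it is at most $W^{-\eta}$ outside a negligible event. Each piece, together with its additivity error, contributes at most $6A'$. As $\eta$ is arbitrary, $Y(I)\prec A$. Taking expectations and using Lemma 1(c) gives $LY_\infty\prec A$. ∎
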